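\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{clm}[thm]{Claim}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\FOt}{\ensuremath{\mathrm{FO}^2}}
\newcommand{\FOm}{\ensuremath{\mathrm{FO}^3_-}}
\newcommand{\AUF}{\ensuremath{\mathrm{AUF}_1}}
\newcommand{\AUFm}{\ensuremath{\mathrm{AUF}_1^-}}
\newcommand{\AUFt}{\ensuremath{\mathrm{AUF}_1^3}}
\newcommand{\bK}{\ensuremath{\overline{\mathrm K}}}
\newcommand{\NExp}{\textup{\textsc{NExpTime}}}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathrm Q}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\pat}{pat}
\DeclareMathOperator{\dom}{dom}
\renewcommand{\phi}{\varphi}
\newcommand{\head}[1]{\smallskip\noindent\textbf{#1}}
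\newcommand{\stage}[1]{\smallskip\noindent\emph{#1}}

\begin{document}

\title[Small models for alternating uniform fragments]{A Short Proof of the Exponential Model Property for Alternating Uniform One-Dimensional Fragments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fiuk and Kiero\'nski proved the exponential model property, and hence \NExp-completeness of satisfiability, for two variants of the equality-free uniform one-dimensional fragment with mixed blocks of quantifiers, and for a larger fragment of three-variable logic. Each of the three logics received its own model construction. We obtain all three results from one short construction. Every element of our model stores a small partial map into a given model, and a tournament decides whose map is used on a given tuple. We also observe that the exponential model property fails when mixed blocks are unrestricted.
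\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a short proof that three extensions of equality-free two-variable logic have small models. We begin with some background on these logics and on the existing proofs.

\head{Uniform one-dimensional fragments.}
Every satisfiable sentence of the two-variable fragment, \FOt, has a model of exponential size \cite{GKV97}. The same holds \cite{KK14} for the uniform one-dimensional fragment of Hella and Kuusisto \cite{HK14}, which generalizes \FOt{} to relations of any arity. There, quantifiers come in purely universal or purely existential blocks.

Fiuk and Kiero\'nski \cite{FK25} studied the logic \AUF, in which a block may mix the two quantifiers. Their main result concerns two of its subfragments. In \AUFm{} each block is purely universal or ends with $\exists$, and in \AUFt{} there are only three variables. They then extended the result to a three-variable logic \FOm{} containing \AUFt.

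\begin{thm}[\cite{FK25}]\label{t:main}
Each of \AUFm, \AUFt{} and \FOm{} has the exponential model property. For each of them satisfiability coincides with finite satisfiability and is \NExp-complete.
\end{thm}

\head{Earlier proofs.}
For \AUFm, the proof in \cite{FK25} describes models by satisfaction forests and then applies either Hall's theorem or a random construction in the style of Gurevich and Shelah \cite{GS83}. For \AUFt, it first builds a model of the universal and the $\forall\exists\forall$-conjuncts, and then joins copies of this model in five stages, which must be shown not to conflict. For \FOm, the copies are joined at random.

The result for \AUFm{} also follows from the exponential model property for conjunctions of sentences of Maslov's class \bK. This was proved by Fiuk, Kiero\'nski and Michielini \cite{FKM24} using satisfiability games and tournaments with coloured vertices and arcs. Fiuk \cite{Fiu26} recently gave a simpler proof, which reduces \bK{} to a class of Skolem sentences and refines a random model construction for that class. These results do not cover the three-variable logics, since already $\forall x\exists y\forall z\,R(x,y,z)$ is outside \bK.

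\head{Our contribution.}
We prove the whole of Theorem~\ref{t:main} by one construction. Given a model $\fA$, we define a finite set of \emph{colours}, and call certain partial maps from colours to $\fA$ \emph{charts}. An element of the new model is a colour together with a chart. The facts about a set of elements are copied from $\fA$ along the chart of the member that beats all the others in a fixed tournament. If there is no suitable member, any chart on their colours is used.

Two features make the argument short. First, charts act on colours and not on elements. Thus an element can store a chart without circularity, and a witness for a tuple can simply be written down: it is an element storing the chart that we need. Elements of the same colour get identified during copying, which is harmless without equality. Second, \emph{every} chart respects the Skolem functions of the $\forall\exists\forall$-conjuncts. These conjuncts therefore hold whichever charts are used, and cannot conflict with the others. We need no forests, outer-types, Skolem reduction, random models or joining of structures. The only combinatorial tool is Erd\H{o}s's lemma on ordinary tournaments \cite{Erd63}, whose short proof we include. Our models have size $2^{O(n^2)}$ for sentences of length $n$. We do not optimize the exponent; for \AUFm{} the constructions in \cite{FK25,FKM24} give $2^{O(n\log n)}$.

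Several ingredients are borrowed. The normal form is Scott's \cite{Sco62}, as adapted in \cite{FK25}. Copying facts along non-injective maps is the pull operation of \cite{FK25}, and our colours condense the generalized types and the four layers of its Section~4.1. Choosing witnesses by domination in a tournament, and counting configurations only up to the atoms occurring in the sentence, follow \cite{FKM24}. Explicit finite models for the prefix $\forall\forall\exists$ go back to G\"odel \cite{God33} and Sch\"utte \cite{Sch34}.

\head{Organization of the paper.}
Section~\ref{s:prelim} contains the definitions, the tournament lemma and the normal form. Section~\ref{s:model} proves Theorem~\ref{t:main}. The only result used there without proof is the \NExp-hardness of \FOt. Section~\ref{s:conc} shows that the theorem does not extend to the whole of \AUF.

\section{Preliminaries}\label{s:prelim}

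\subsection{Fragments of logic}

Formulas contain no equality, constants or function symbols. Relation symbols may have any arity, including $0$. A fragment has the \emph{exponential model property} if, for some polynomial $p$, each of its satisfiable sentences $\phi$ has a model with at most $2^{p(|\phi|)}$ elements. The following logics are those of \cite{FK25}.

\head{The alternating fragments.}
\AUF{} is the least set of formulas that contains the atoms with at most one variable and is closed under Boolean combinations and the following rule. Let $v_1,\dots,v_k$ be distinct variables. Let $\psi$ be a Boolean combination of \AUF-formulas with free variables among $v_1,\dots,v_k$ and of atoms whose variables are exactly $v_1,\dots,v_k$. Then, for any quantifiers $\Q_i$, we may form
\[
\Q_1v_1\dots\Q_kv_k\,\psi \qquad\text{and}\qquad \Q_2v_2\dots\Q_kv_k\,\psi .
\]
\AUFm{} consists of the formulas in negation normal form that can be derived using only blocks which are purely universal or end with $\exists$. \AUFt{} consists of the \AUF-formulas in the variables $x,y,z$.

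\head{The three-variable extension.}
\FOm{} is the least set of formulas in the variables $x,y,z$ that contains the literals with at most one variable and is closed under $\wedge$, $\vee$ and the three rules below. In them, combinations are built with $\wedge$ and $\vee$, and $v,v'$ are distinct variables.\footnote{In \cite{FK25} distinctness is not stated in the last rule, but the reduction to normal form there assumes it. It is needed: otherwise a binary relation could be copied into a ternary one with a dummy argument, and the undecidable class $\forall\exists\forall$ \cite{KMW62} would reduce to \FOm.}
\begin{enumerate}[label=(R\arabic*)]
\item Form $\exists v\,\psi$, where $\psi$ is a combination of \FOm-formulas and arbitrary literals.
\item Form $\forall v\,\psi$, where $\psi$ is a combination of \FOm-formulas and literals, all with free variables among $v,v'$.
\item Form $\exists v\forall v'\psi$ or $\forall v\forall v'\psi$, where $\psi$ is a combination of \FOm-formulas with at most one free variable and literals containing all of $x,y,z$.
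\end{enumerate}

The negation normal form of an \AUFt-formula is in \FOm, by induction on the formula. Indeed, quantified \AUF-formulas have at most one free variable, so if $k=3$ and $\Q_3=\forall$, then (R3) introduces the two innermost quantifiers of a block. Every other quantifier is existential or involves at most two variables, and is introduced by (R1) or (R2). Hence it suffices to find small models for \AUFm{} and \FOm.

\subsection{Notation, types and tournaments}

The domains of structures $\fA,\fB$ are written $A,B$. The \emph{$1$-type} $\tp(a)$ of $a\in A$ is the set of relation symbols $R$ such that $\fA\models R(a,\dots,a)$. Maps are applied to tuples coordinatewise. A quantifier-free formula $\psi(x_1,\dots,x_k)$ is \emph{uniform} if each of its atoms contains at most one variable or contains all of $x_1,\dots,x_k$.

\begin{lem}[Erd\H{o}s \cite{Erd63}]\label{l:tour}
For each $n\ge1$ there is a set $T$ of size $8^n$ with an irreflexive, asymmetric relation $\succ$ such that, for every $U\subseteq T$ with $|U|\le n$, some $t\in T$ satisfies $t\succ u$ for all $u\in U$.
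\end{lem}
\begin{proof}
Orient the pairs of elements of $T$ by independent fair coins. A given $n$-element set $U$ has no such $t$ with probability $(1-2^{-n})^{8^n-n}\le e^{1-4^n}$. The number of these sets is at most $8^{n^2}<e^{3n^2}\le e^{4^n-1}$, so some orientation works for all of them, and hence for their subsets.
\end{proof}

\subsection{Normal form}

We use four kinds of sentences, each with a quantifier-free \emph{matrix}~$\psi$:
\begin{enumerate}[label=(N\arabic*)]
\item $\forall x_1\dots\forall x_k\,\psi(x_1,\dots,x_k)$, with $\psi$ uniform and $k\ge0$;
\item $\Q_1x_1\dots\Q_{k-1}x_{k-1}\exists x_k\,\psi(x_1,\dots,x_k)$, with $\psi$ uniform;
\item $\forall x_1\exists x_2\forall x_3\,\psi(x_1,x_2,x_3)$, with $\psi$ uniform;
\item $\forall x_1\forall x_2\exists x_3\,\psi(x_1,x_2,x_3)$, with $\psi$ arbitrary.
\end{enumerate}
A sentence is in \emph{normal form} if it is either a conjunction of sentences of kinds (N1) and (N2), or a conjunction of sentences of kinds (N1), (N3) and (N4) with at most three variables each.

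\begin{lem}\label{l:nf}
For every sentence $\phi$ of \AUFm{} or \FOm{} there is a normal form sentence $\phi'$ of length $O(|\phi|)$ such that $\phi'$ implies $\phi$, and every model of $\phi$ expands to a model of $\phi'$.
\end{lem}
\begin{proof}
Fix a derivation of $\phi$. For each subformula $\theta=\bar\Q\,\psi$ produced by a quantifier rule, where $\bar\Q$ is the block added by the rule, put $\theta^*=P_\theta(\bar u)$. Here $P_\theta$ is a fresh symbol and $\bar u$ lists the free variables of $\theta$, of which there are at most two. Let $^*$ fix literals and commute with $\wedge$ and $\vee$. Define
\[
\phi'=\phi^*\wedge\bigwedge_{\theta=\bar\Q\psi}\forall\bar u\,\bar\Q\,\big(\neg P_\theta(\bar u)\vee\psi^*\big).
\]
This sentence has linear length. A model of $\phi$ satisfies it once each $P_\theta$ is interpreted as $\theta$. Conversely, in a model of $\phi'$ each $\theta^*$ implies $\theta$, by induction on $\theta$, because only atoms are negated. So $\phi'$ implies $\phi$.

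The conjunct $\phi^*$ is of kind (N1) with $k=0$. For \AUFm{} the new atoms have at most one variable, so the other conjuncts are of kinds (N1) and (N2). For \FOm, rename variables and add vacuous leading universal quantifiers where necessary. Rule (R1) then gives (N4). Rule (R2) gives (N1) with $k\le2$, where uniformity is automatic. Rule (R3) gives (N1) or (N3), since each atom of the resulting matrix has at most one variable or all three.
\end{proof}

\section{The exponential model property}\label{s:model}

This section establishes the following theorem, from which Theorem~\ref{t:main} is derived in Section~\ref{s:size}.

\begin{thm}\label{t:small}
Every satisfiable normal form sentence of length $n$ has a model of size $2^{O(n^2)}$.
\end{thm}

Fix such a sentence $\phi$ and a model $\fA$ of it over the signature of $\phi$. Let $M\le n$ be the largest number of variables in a conjunct, and take $(T,\succ)$ from Lemma~\ref{l:tour}. Let $\psi_1,\dots,\psi_m$ be the matrices of the (N3)-conjuncts. By the definition of normal form, $m=0$ or $M\le3$. Choose Skolem functions $F_1,\dots,F_m\colon A\to A$ such that
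\begin{equation}\label{e:skolem}
\fA\models\psi_j(a,F_j(a),a')\qquad\text{for all }a,a'\in A,
\end{equation}
and let $F_0$ be the identity on $A$.

\subsection{Colours and charts}

The \emph{profile} of $a\in A$ is the tuple $(\tp(F_0(a)),\dots,\tp(F_m(a)))$. Let $A_0\subseteq A$ contain one element of each profile that occurs, and write $[a]$ for the element of $A_0$ with the same profile as $a$. The set of \emph{colours} is
\[
C=A_0\times\{0,\dots,m\}\times\Z_4\times T .
\]
Informally, the colour $c=(a,i,s,t)$ stands for the $i$-th witness of $a$. Its \emph{pattern} and its \emph{successors} are
\[
\pat(c)=[F_i(a)],\qquad f_j(c)=(\pat(c),\,j,\,s+1,\,t)\quad(1\le j\le m).
\]
In particular,
\begin{equation}\label{e:pat}
\pat(f_j(c))=[F_j(\pat(c))].
\end{equation}
A colour \emph{beats} another if their $T$-coordinates $t,t'$ satisfy $t\succ t'$.

A \emph{chart} is a partial map $g$ from $C$ to $A$, not necessarily injective, such that
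\begin{enumerate}[label=(C\arabic*)]
\item $\tp(g(c))=\tp(\pat(c))$ for all $c\in\dom g$;
\item $g(f_j(c))=F_j(g(c))$ whenever $1\le j\le m$ and $c,f_j(c)\in\dom g$.
\end{enumerate}
A restriction of a chart is a chart. If $m=0$, as is the case for \AUFm, condition (C2) is void.

\begin{lem}\label{l:charts}
\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item Every set $D$ of at most $M$ colours is the domain of a chart.
\item Let $g$ be a chart with $|\dom g|<M$, and let $a\in A$. Then there is a colour $c$ beating all colours in $\dom g$ such that $g\cup\{c\mapsto a\}$ is a chart.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If $m=0$, restrict $\pat$ to $D$. Otherwise $|D|\le3$. Draw an arc from $c$ to $f_j(c)$ whenever both lie in $D$. Each arc adds $1$ to the $\Z_4$-coordinate, so there are no directed cycles. Put $g(c)=\pat(c)$ for every source $c$, that is, every colour in $D$ with no incoming arc. Extend $g$ along the arcs by the equation in (C2).

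This is unambiguous. Suppose that $c,c'\in D$ and $f_j(c)=f_{j'}(c')\in D$. Comparing coordinates gives $j=j'$ and $\pat(c)=\pat(c')$. If $c\ne c'$, then $D=\{c,c',f_j(c)\}$, with $\Z_4$-coordinates of the form $s,s,s+1$. So $c$ and $c'$ are both sources, and $g(c)=g(c')$.

It remains to check (C1). Every colour in $D$ is at most two arcs away from a source. If $d$ is at most one arc away, then $g(d)$ and $\pat(d)$ even have the same profile, by \eqref{e:pat}. For a successor $f_j(d)\in D$ of such a $d$, the element $g(f_j(d))=F_j(g(d))$ therefore has the $1$-type of $F_j(\pat(d))$. By \eqref{e:pat}, this is the $1$-type of $\pat(f_j(d))$.

(ii) By Lemma~\ref{l:tour}, choose $t$ so that $c=([a],0,0,t)$ beats all colours in $\dom g$. Then $t$ is not the $T$-coordinate of any of them, so $c\notin\dom g$. As $\pat(c)=[a]$, condition (C1) holds. The maps $f_j$ preserve the $T$-coordinate and have no fixed points, so no new instance of (C2) arises.
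\end{proof}

\subsection{Construction of a small model}

We define a structure $\fB$ in three stages.

\stage{Stage 0: The domain.}
Consider the matrix $\psi(x_1,\dots,x_k)$ of a conjunct of $\phi$ and a tuple $\bar c=(c_1,\dots,c_k)\in C^k$. Call two charts $g,g'$ with domain $\{c_1,\dots,c_k\}$ \emph{$(\psi,\bar c)$-equivalent} if every atom of $\psi$ has the same truth value in $\fA$ at $g(\bar c)$ as at $g'(\bar c)$. There are at most $2^n$ equivalence classes. Select one chart from each class, for every $\psi$ and $\bar c$, and let $G$ be the set of selected charts. It is non-empty by Lemma~\ref{l:charts}(i). Put
\[
B=C\times G .
\]
The \emph{colour} of $b\in B$ is its first coordinate. For any chart $g$, we write $g(b)$ for the value of $g$ at the colour of $b$.

\stage{Stage 1: A chart for each small set.}
Let $S\subseteq B$ with $|S|\le M$. An element $(c,g)\in S$ \emph{leads} $S$ if $c$ beats the colour of every other element of $S$, and $g$ is defined on all colours occurring in $S$. By asymmetry, at most one element leads $S$. If $(c,g)$ does, put $g_S=g$. If none does, let $g_S$ be any chart defined on the colours occurring in $S$. One exists by Lemma~\ref{l:charts}(i).

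\stage{Stage 2: The relations.}
For a relation symbol $R$ and a tuple $\bar b$ of matching length whose set of entries $S$ has at most $M$ elements, put
\begin{equation}\label{e:def}
\fB\models R(\bar b)\quad\Longleftrightarrow\quad\fA\models R(g_S(\bar b)).
\end{equation}
All other facts are false. Thus each fact is defined exactly once.

\subsection{Correctness}

The first claim evaluates uniform formulas in $\fB$, and the second supplies witnesses.

\begin{clm}\label{c:uniform}
Let $\psi(x_1,\dots,x_k)$ be uniform, with $k\le M$, and let $\bar b\in B^k$ have set of entries $S$. Then $\fB\models\psi(\bar b)$ iff $\fA\models\psi(g_S(\bar b))$.
\end{clm}
\begin{proof}
It suffices to consider atoms. For an atom with all the variables, or with none, this is \eqref{e:def}. An atom whose only variable is $x_i$ is evaluated in \eqref{e:def} at $g_{\{b_i\}}(b_i)$, which has the same $1$-type as $g_S(b_i)$ by (C1).
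\end{proof}

\begin{clm}\label{c:witness}
Let $\psi(x_1,\dots,x_k)$ be the matrix of a conjunct of $\phi$, with $k\ge1$. Let $\bar b\in B^{k-1}$, let $g$ be a chart whose domain is the set of colours of $\bar b$, and let $a\in A$. Then there is $b\in B$ such that
\[
\fB\models\gamma(\bar b,b)\quad\Longleftrightarrow\quad\fA\models\gamma(g(\bar b),a)
\]
for every atom $\gamma$ of $\psi$ that contains $x_k$ or has at most one variable.
\end{clm}
\begin{proof}
Take $c$ from Lemma~\ref{l:charts}(ii), and let $\bar c$ be the tuple of colours of $\bar b$ followed by $c$. Let $g'\in G$ be $(\psi,\bar c)$-equivalent to $g\cup\{c\mapsto a\}$, and put $b=(c,g')$. Then $b$ leads every subset $S$ of $\{b_1,\dots,b_{k-1},b\}$ containing $b$, so $g_S=g'$ for all these sets. Hence $\fB\models\gamma(\bar b,b)$ iff $\fA\models\gamma(g'(\bar c))$. This follows from \eqref{e:def} if $\gamma$ contains $x_k$, and from Claim~\ref{c:uniform} if $\gamma$ has at most one variable. Finally, $\fA\models\gamma(g'(\bar c))$ iff $\fA\models\gamma(g(\bar b),a)$, by the choice of $g'$.
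\end{proof}

\begin{clm}\label{c:model}
$\fB\models\phi$.
\end{clm}
\begin{proof}
We go through the four kinds of conjuncts.

\stage{Kind (N1).}
The matrix holds at every tuple of $\fA$, so by Claim~\ref{c:uniform} it holds at every tuple of $\fB$.

\stage{Kind (N2).}
In this case $m=0$. Let $\chi_\ell(x_1,\dots,x_\ell)$ be the conjunct with its first $\ell$ quantifiers removed. We show, for $\ell=k-1,\dots,0$, that
\[
\fA\models\chi_\ell(g(\bar b))\quad\Longrightarrow\quad\fB\models\chi_\ell(\bar b)
\]
for every $\bar b\in B^\ell$ and every chart $g$ whose domain is the set of colours of $\bar b$. The case $\ell=0$, with the empty chart, is what we need.

For $\ell=k-1$, take a witness $a$ for $x_k$ in $\fA$ and apply Claim~\ref{c:witness}. By uniformity it covers all atoms of the matrix. Now let $\ell<k-1$ and assume that $\fA\models\chi_\ell(g(\bar b))$.
\begin{itemize}
\item If $\Q_{\ell+1}=\exists$, take $a$ with $\fA\models\chi_{\ell+1}(g(\bar b),a)$. Extend $g$ by $c\mapsto a$ using Lemma~\ref{l:charts}(ii), and choose any $b\in B$ of colour $c$.
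\item If $\Q_{\ell+1}=\forall$, let $b\in B$ be arbitrary, and let $c$ be its colour. If $c\notin\dom g$, extend $g$ by $c\mapsto\pat(c)$. The result is a chart because $m=0$.
\end{itemize}
In both cases the resulting chart $g'$ satisfies $\fA\models\chi_{\ell+1}(g'(\bar b),g'(b))$. The induction hypothesis gives $\fB\models\chi_{\ell+1}(\bar b,b)$, and so $\fB\models\chi_\ell(\bar b)$.

\stage{Kind (N3).}
Let the matrix be $\psi_j$. Given $b_1$ of colour $c$, choose any $b_2$ of colour $f_j(c)$. Let $b_3$ be arbitrary, and put $g=g_{\{b_1,b_2,b_3\}}$. By (C2) we have $g(b_2)=F_j(g(b_1))$, so $\fA\models\psi_j(g(b_1),g(b_2),g(b_3))$ by \eqref{e:skolem}. Claim~\ref{c:uniform} gives $\fB\models\psi_j(b_1,b_2,b_3)$.

\stage{Kind (N4).}
Let the matrix be $\psi$. Given $b_1,b_2$, let $g$ be the restriction of $g_{\{b_1,b_2\}}$ to their colours. Choose $a$ with $\fA\models\psi(g(b_1),g(b_2),a)$, and take $b$ from Claim~\ref{c:witness}. Each atom of $\psi$ containing $x_3$ has the same truth value at $(b_1,b_2,b)$ in $\fB$ as at $(g(b_1),g(b_2),a)$ in $\fA$. So do the other atoms, by Claim~\ref{c:uniform} with $k=2$, since every atom $\gamma(x_1,x_2)$ is uniform. Hence $\fB\models\psi(b_1,b_2,b)$.
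\end{proof}

\subsection{Size of models and complexity}\label{s:size}

There are at most $2^n$ different $1$-types, so
\[
|C|\le 2^{n(m+1)}\cdot(m+1)\cdot4\cdot8^n,\qquad |G|\le n\cdot|C|^M\cdot2^n .
\]
Thus $\log|B|=O\big(n(m+1)(M+1)\big)$. This is $O(n^2)$, since $m,M\le n$ and either $m=0$ or $M\le3$. Together with Claim~\ref{c:model}, this proves Theorem~\ref{t:small}.

\begin{proof}[Proof of Theorem~\ref{t:main}]
By Lemma~\ref{l:nf} and Theorem~\ref{t:small}, every satisfiable sentence $\phi$ of \AUFm{} or \FOm, and hence also of \AUFt, has a model of size $2^{O(|\phi|^2)}$. To decide satisfiability, guess a structure within this bound and evaluate $\phi$ in it exhaustively. Arities and numbers of variables are at most $|\phi|$, so both steps take exponential time.

Satisfiability for equality-free \FOt{} is \NExp-hard \cite{Lew80}. The negation normal form of an equality-free \FOt-sentence lies in all three logics, as one sees by treating each quantifier as a separate block. This gives the lower bound.
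\end{proof}

\section{Conclusions}\label{s:conc}

One construction yields the exponential model property for \AUFm, \AUFt{} and \FOm. In it, a final existential quantifier lets the witness bring its own chart, and the bound of three variables ensures that charts respecting the Skolem functions exist. Decidability and the finite model property for the whole of \AUF{} were left open in \cite{FK25}, and we do not settle them.

\subsection{Notes on the full fragment}

We close by observing that some restriction on \AUF{} is necessary in Theorem~\ref{t:main}. The argument is independent of the proof above. It combines Erd\H{o}s's lower bound for tournaments \cite{Erd63} with the use of walks to pass from dominated pairs to larger dominated sets, as in \cite{AHL15}.

\begin{prop}
For every $r\ge1$ there is a satisfiable \AUF-sentence of length $O(r^2)$ all of whose models have at least $2^{2^r}$ elements. Hence \AUF{} does not have the exponential model property.
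\end{prop}
\begin{proof}
Take a symbol $R$ of arity $4r$ and variables $u_i,w_i$ for $i\in\Z_{2r}$. For three distinct variables $v,v',v''$ among these, let $R\langle v,v',v''\rangle$ be the atom whose arguments are $v,v',v''$ followed by the remaining $4r-3$ variables in some order. Consider the conjunction of
\begin{gather*}
\forall x_1\forall x_2\exists x_3\forall x_4\dots\forall x_{4r}\;R(x_1,\dots,x_{4r}),\\
\forall\bar u\,\forall\bar w\;\neg\bigwedge_{i\in\Z_{2r}}\big(R\langle u_i,w_i,u_{i+1}\rangle\vee R\langle w_i,u_i,u_{i+1}\rangle\big).
\end{gather*}
It holds in the natural numbers if $R$ says that its third argument exceeds the first two.

In a finite model, let $F(x_1,x_2)$ be a Skolem function for $x_3$, and draw arcs from $a$ and from $a'$ to $F(a,a')$, for all $a,a'$. The second conjunct forbids closed directed walks of length $2r$. Say that $b$ \emph{dominates} $a$ if there is a directed walk of length exactly $r$ from $a$ to $b$. This relation is then irreflexive and asymmetric. Applying $F$ along a complete binary tree of depth $r$ shows that any $2^r$ elements, repetitions allowed, have a common dominator.

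Let $X_0$ be the domain. For $i=1,\dots,2^r$, choose $a_i\in X_{i-1}$ dominated by at most half of $X_{i-1}$, which is possible by asymmetry and averaging. Let $X_i$ be the set of its dominators in $X_{i-1}$. Then $X_i$ consists of the common dominators of $a_1,\dots,a_i$, so it is non-empty. As $|X_i|\le|X_{i-1}|/2$, we get $|X_0|\ge2^{2^r}$.
\end{proof}

\end{document}
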